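\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{\bf A Simple Proof of the Three-Dimensional Gaussian Product Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof that
$\E[X^{2m}Y^{2m}Z^{2n}]\geq\E[X^{2m}]\E[Y^{2m}]\E[Z^{2n}]$
for every centered Gaussian vector $(X,Y,Z)$ with positive variances and all
$m,n\in\mathbb{N}$, with equality only for independent coordinates.
The case $m=n$ is the main theorem of Lan, Hu and Sun.
Apart from elementary algebra, the proof uses only the form of the chi-square
density and the exchange of two independent standard Gaussian variables.
It also allows $(XY)^{2m}$ to be replaced by any nonnegative even convex
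function of $XY$.
\end{abstract}

\section{Introduction and main result}

Many inequalities for Gaussian vectors say that independence is an extremal
situation. The Gaussian product inequality is one of them: for a centered
Gaussian vector $(X_1,\dots,X_d)$,
\begin{equation}\label{GPI}
\E\Big[\prod_{j=1}^dX_j^{2m}\Big]\geq\prod_{j=1}^d\E[X_j^{2m}],
\qquad m\in\mathbb{N}=\{1,2,\dots\}.
\end{equation}
It was conjectured by Frenkel \cite{Fr08}, who settled the case $m=1$, in
connection with the real linear polarization constant (see also Malicet et al.\
\cite{MNPP16}). Li and Wei \cite{LW12} proposed a version with arbitrary
positive exponents. The case $d=2$ follows from the work of Karlin and Rinott
\cite{KR81}.

The case $d=3$ is due to Lan, Hu and Sun \cite{LHS}. They pass to linearly
dependent triples and then to a family of moment inequalities in two variables,
which they prove by means of Kummer's theorem, the Pfaff transformation and the
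contiguous relations for hypergeometric functions.
Herry, Malicet and Poly \cite{HMP} found a much shorter proof, valid for any
three even exponents. They minimize the moment over all correlation matrices
and induct on the exponents, starting from $d=2$. The minimizer is analyzed by
Gaussian integration by parts in three cases, one of which requires Lagrange
multipliers.

Recently Ouimet and Greaves \cite{OG} proved the inequality in all dimensions
and for all positive exponents. Their proof combines a nonlinear change of
variables on each orthant, determinantal identities for its Jacobians, Jensen's
inequality and an integral representation of $|x|^\alpha$; singular covariance
matrices are treated by further arguments. Mart\'{\i}nez and Ortega-Moreno
\cite{MO} gave a variant based on interpolation in Aomoto spaces.

In this paper we prove the theorem of \cite{LHS} directly. The idea is that $XY$
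is a weighted difference of two independent chi-square variables, and that
weighting the probability measure by $Z^{2n}$ only adds degrees of freedom to
them. After this, one symmetry finishes the proof. There is no induction, no
optimization and no special treatment of singular covariance matrices. The
argument does require two of the exponents to be equal, so it does not replace
the more general theorems of \cite{HMP,OG}.

As in \cite{LHS}, the coordinates $X,Y,Z$ are real and have positive variances,
while their covariance matrix may be singular.

\begin{thm}\label{main}
Let $(X,Y,Z)$ be a centered Gaussian vector and let $m,n\in\mathbb{N}$. Then
\begin{equation}\label{main-1}
\E[X^{2m}Y^{2m}Z^{2n}]\geq\E[X^{2m}]\,\E[Y^{2m}]\,\E[Z^{2n}],
\end{equation}
with equality exactly when $X,Y,Z$ are independent.
\end{thm}

For $n=m$ this is \cite[Theorem 1.1]{LHS}, and the inequality for general $n$ is
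\cite[Theorem 3.2]{LHS}.

Several ingredients below come from \cite{LHS}. Lemma \ref{key} is a weak form
of Theorem 2.2 of that paper. The passage to $X\pm Y$, the expansion of $Z^{2n}$
into even terms and the exchange of two Gaussian variables also occur there.
The effect of a power weight on a gamma law is a classical instance of size
biasing (see \cite{AGK}). What is new here is the proof of the lemma, which
turns the weights into independent summands, and the observation that the lemma
gives (\ref{main-1}) in a single step.

Section 2 contains the lemma. In Section 3 we deduce Theorem \ref{main} and then
extend it to convex functions. No result from the literature cited above is used
in the proofs.

\section{An inequality for two independent Gaussian variables}

We write $\chi^2_k$ for the law of the sum of the squares of $k$ independent
standard Gaussian variables, so that $\chi^2_0$ is the point mass at $0$. This
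law has variance $2k$, and for $k\geq1$ its density on $(0,\infty)$ is
proportional to $x^{k/2-1}e^{-x/2}$.

\begin{lem}\label{key}
Let $U,V$ be independent standard Gaussian variables, $\gamma\in[0,1]$,
$m\in\mathbb{N}$ and $i,j\in\mathbb{N}\cup\{0\}$. Then
\begin{equation}\label{key-1}
\E\left[\big(\gamma U^2-(1-\gamma)V^2\big)^{2m}\,U^{2i}V^{2j}\right]
\geq\big(\E[U^{2m}]\big)^2\,\E[U^{2i}V^{2j}].
\end{equation}
The inequality is strict unless $\gamma=\frac12$ and $i=j=0$.
\end{lem}

\noindent{\bf Proof.}
Take $A\sim\chi^2_{2i}$ and $B\sim\chi^2_{2j}$ with $U,V,A,B$ independent.
Multiplying the $\chi^2_1$ density of $U^2$ by $x^i/\E[U^{2i}]$ gives the
$\chi^2_{2i+1}$ density, which is the density of $U^2+A$. The same holds for
$V$, $j$ and $B$. Hence, for every Borel function $g\geq0$,
\begin{equation}\label{tilt}
\E\big[g(U^2,V^2)\,U^{2i}V^{2j}\big]
=\E\big[g(U^2+A,V^2+B)\big]\,\E[U^{2i}V^{2j}].
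\end{equation}
Write $\gamma(U^2+A)-(1-\gamma)(V^2+B)=D+S$, where
$$
D=\frac{U^2-V^2}{2},\qquad
S=\Big(\gamma-\frac12\Big)(U^2+V^2)+\gamma A-(1-\gamma)B .
$$
By (\ref{tilt}), the left side of (\ref{key-1}) equals
$\E[(D+S)^{2m}]\,\E[U^{2i}V^{2j}]$.

Exchanging $U$ and $V$ changes the sign of $D$ and leaves $S$ unchanged. So the
terms with an odd power of $D$ in the binomial expansion have mean zero, and
\begin{equation}\label{swap}
\E[(D+S)^{2m}]=\sum_{l=0}^m\binom{2m}{2l}\E[D^{2l}S^{2m-2l}]
\geq\E[D^{2m}]+\E[S^{2m}].
\end{equation}
Now $D=\frac{U+V}{\sqrt2}\cdot\frac{U-V}{\sqrt2}$ is a product of two
independent standard Gaussian variables, so $\E[D^{2m}]=(\E[U^{2m}])^2$.
This proves (\ref{key-1}). Finally,
$$
\operatorname{Var}(S)=(2\gamma-1)^2+4i\gamma^2+4j(1-\gamma)^2,
$$
so $\E[S^{2m}]>0$ unless $\gamma=\frac12$ and $i=j=0$. \hfill$\square$

\section{Proof of Theorem \ref{main} and an extension}

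\noindent{\bf Proof of Theorem \ref{main}.}
By scaling, assume that $X$ and $Y$ have variance $1$. Realize $X,Y,Z$ as the
inner products of a standard Gaussian vector in $\mathbb{R}^3$ with fixed
vectors $x,y,z$. Since $|x|=|y|=1$, the vectors $(x+y)/2$ and $(x-y)/2$ are
orthogonal and their squared lengths add up to $1$. In a suitable orthonormal
basis we therefore have
$$
X=\sqrt{\gamma}\,U+\sqrt{1-\gamma}\,V,\qquad
Y=\sqrt{\gamma}\,U-\sqrt{1-\gamma}\,V,\qquad
Z=aU+bV+cW,
$$
where $U,V,W$ are independent standard Gaussian variables, $\gamma\in[0,1]$ and
$a,b,c\in\mathbb{R}$. In particular,
$$
XY=\gamma U^2-(1-\gamma)V^2 .
$$

Expand $Z^{2n}$ by the multinomial theorem and condition on $(U^2,V^2)$. By
symmetry, every term with an odd power of $U$, $V$ or $W$ disappears. Thus
\begin{equation}\label{cond}
\E[Z^{2n}\mid U^2,V^2]=\sum_{i+j\leq n}p_{ij}\,U^{2i}V^{2j},
\end{equation}
where, with $k=n-i-j$,
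$$
p_{ij}=\frac{(2n)!}{(2i)!\,(2j)!\,(2k)!}\,a^{2i}b^{2j}c^{2k}\,\E[W^{2k}]\geq0 .
$$
Since $XY$ is a function of $(U^2,V^2)$, (\ref{cond}) and Lemma \ref{key} give
\begin{eqnarray*}
\E[(XY)^{2m}Z^{2n}]
&=&\sum_{i+j\leq n}p_{ij}\,\E[(XY)^{2m}U^{2i}V^{2j}]\\
&\geq&\big(\E[U^{2m}]\big)^2\sum_{i+j\leq n}p_{ij}\,\E[U^{2i}V^{2j}]\\
&=&\E[X^{2m}]\,\E[Y^{2m}]\,\E[Z^{2n}].
\end{eqnarray*}

Suppose that equality holds. By the strictness in Lemma \ref{key}, the
coefficients $p_{n0}=a^{2n}$ and $p_{0n}=b^{2n}$ vanish. Then $Z=cW$ and
$p_{00}=\E[Z^{2n}]>0$, so the lemma also forces $\gamma=\frac12$. Hence
$X=(U+V)/\sqrt2$, $Y=(U-V)/\sqrt2$ and $Z=cW$ are independent. The converse is
immediate. \hfill$\square$

\vskip 0.5cm

The proof of Theorem \ref{main} is now complete. The next result shows that
only the convexity and evenness of $t\mapsto t^{2m}$ matter for the inequality.

\begin{thm}\label{convex}
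Let $(X,Y,Z)$ be a centered Gaussian vector, and let $X^*,Y^*$ be independent
variables distributed as $X$ and $Y$ respectively. For every even convex
function $f:\mathbb{R}\to[0,\infty)$ and every $n\in\mathbb{N}$,
$$
\E[f(XY)\,Z^{2n}]\geq\E[f(X^*Y^*)]\,\E[Z^{2n}],
$$
where the value $+\infty$ is allowed.
\end{thm}

\noindent{\bf Proof.}
After rescaling the argument of $f$, we may assume that $X$ and $Y$ have
variance $1$ and keep the notation above. Fix $i$ and $j$. The pairs $(D,S)$ and
$(-D,S)$ have the same law, and $f$ is even and convex. Hence
$$
\E[f(D+S)]=\frac12\,\E[f(D+S)+f(D-S)]\geq\E[f(D)]=\E[f(X^*Y^*)].
$$
By (\ref{tilt}),
$$
\E[f(XY)\,U^{2i}V^{2j}]\geq\E[f(X^*Y^*)]\,\E[U^{2i}V^{2j}].
$$
Multiply by $p_{ij}$, sum over $i+j\leq n$ and apply (\ref{cond}).
\hfill$\square$

\begin{rem}
{\rm The proof of Lemma \ref{key} also yields the sharp constant of
\cite[Theorem 2.2]{LHS}, the result for which hypergeometric functions are used
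there. Let $k=\min(i,j)$. In the definitions of $D$ and $S$, replace $U^2,V^2$
by $|\xi|^2,|\eta|^2$, where $\xi,\eta$ are standard Gaussian vectors in
$\mathbb{R}^{2k+1}$, and take $A\sim\chi^2_{2(i-k)}$ and $B\sim\chi^2_{2(j-k)}$,
all four being independent. The law of $D+S$ does not change, and exchanging
$\xi$ and $\eta$ gives (\ref{swap}) again. Now $D$ is the inner product of the
independent standard Gaussian vectors $(\xi\pm\eta)/\sqrt2$, so
$\E[D^{2m}]=\E[U^{2m}]\,\E[|\xi|^{2m}]$. Therefore the constant
$(\E[U^{2m}])^2$ in (\ref{key-1}) can be replaced by
$$
(2m-1)!!\,(2k+1)(2k+3)\cdots(2k+2m-1).
$$
Equality then holds exactly when $S=0$ almost surely, that is, when
$\gamma=\frac12$ and $i=j$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGK} R. Arratia, L. Goldstein and F. Kochman,
Size bias for one and all, {\it Probab. Surv.} {\bf 16} (2019), 1--61.

\bibitem{Fr08} P. E. Frenkel,
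Pfaffians, hafnians and products of real linear functionals,
{\it Math. Res. Lett.} {\bf 15} (2008), 351--358.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly,
A short proof of the strong three dimensional Gaussian product inequality,
arXiv:2211.07314 (2022).

\bibitem{KR81} S. Karlin and Y. Rinott,
Total positivity properties of absolute value multinormal variables with
applications to confidence interval estimates and related probabilistic
inequalities, {\it Ann. Statist.} {\bf 9} (1981), 1035--1049.

\bibitem{LHS} G. Lan, Z.-C. Hu and W. Sun,
The three-dimensional Gaussian product inequality, arXiv:1905.04279 (2019).

\bibitem{LW12} W. V. Li and A. Wei,
A Gaussian inequality for expected absolute products,
{\it J. Theoret. Probab.} {\bf 25} (2012), 92--99.

\bibitem{MNPP16} D. Malicet, I. Nourdin, G. Peccati and G. Poly,
Squared chaotic random variables: new moment inequalities with applications,
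{\it J. Funct. Anal.} {\bf 270} (2016), 649--670.

\bibitem{MO} \'A. D. Mart\'{\i}nez and O. Ortega-Moreno,
Aomoto interpolation and Coxeter systems, arXiv:2607.24566 (2026).

\bibitem{OG} F. Ouimet and D. Greaves,
A proof of the strong Gaussian product inequality conjecture,
arXiv:2609.20234 (2026).

\end{thebibliography}

\end{document}
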